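# Electrical Lie algebras of affine type and beyond

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lam and Pylyavskyy proved that the electrical Lie algebra of type $A_{2m}$ is $\mathfrak{sp}_{2m}$. We identify the electrical Lie algebra of every affine Dynkin diagram, twisted or untwisted. We also extend their theorem to an infinite family of trees, mostly of indefinite type, which includes $E_n$ for all $n\ge 6$. For these trees the algebra is the semidirect product of $\mathfrak{sp}_{2m}$ with an explicit ideal of codimension $2m$ in a Kac–Moody nilradical.

## 1. Introduction

Let $\mathbb F$ be a field of characteristic zero. Let $(a_{ij})$ be a symmetrizable generalized Cartan matrix with Dynkin diagram $D$, in the conventions of [K]. Attach a nonzero scalar $b_{ij}=b_{ji}$ to each edge. The *electrical Lie algebra* $\mathfrak e_D$ has generators $u_i$ and relations

$$(\operatorname{ad}u_i)^2u_j=-2b_{ij}u_i\quad\text{if }a_{ij}=-1,\qquad (\operatorname{ad}u_i)^{1-a_{ij}}u_j=0\quad\text{for all other } i\ne j. \tag{1}$$

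The definition in [LP] has $b_{ij}=1$, and the parameters come from [BGG]. Rescaling $u_i$ by $s_i$ multiplies $b_{ij}$ by $s_is_j$. So if $D$ is a tree, possibly with multiple edges, then $\mathfrak e_D$ does not depend on the parameters.

### Previous results

- Lam and Pylyavskyy [LP] proved $\mathfrak e_{A_{2m}}\cong\mathfrak{sp}_{2m}$. They called affine type $A$ the most interesting case beyond finite type and left it open.
- Su [Su] determined the structure in types $A_n$, $B_n$ and $C_{2n}$ (in his labelling), and the dimension in all classical types.
- Berenstein, Gainutdinov and Gorbounov [BGG] showed, for parameters of "vertex type", that $\mathfrak e_D$ embeds in the Kac–Moody algebra as a flat deformation of its positive part. They also give an embedding in affine type $A$, where they credit Lam and Postnikov. Outside finite type, these results specify the image only by generators.
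- The recent preprint [MW] relates electrical Lie algebras to the model wonderful varieties that Luna [Lu] attached to finite-dimensional semisimple groups. I have seen only an excerpt of it. I regard all finite types as known and claim nothing new for them.

To my knowledge, no infinite-dimensional $\mathfrak e_D$ of finite rank with a deformed relation has been identified before. Theorems 1–4 do this for all affine diagrams and for infinitely many indefinite ones.

### New results

A *comb* is a simply laced tree consisting of a path $J=\{1,\dots,2m-1\}$ and a nonempty set $K$ of further vertices. Each $k\in K$ is a leaf attached to an **odd** vertex $r(k)\in J$.

Let $\mathfrak g$ be the Kac–Moody algebra of a comb. Grade it as $\bigoplus_d\mathfrak g^{(d)}$, giving $e_i$ degree $0$ for $i\in J$ and degree $1$ for $i\in K$. Put $\mathfrak r=\bigoplus_{d>0}\mathfrak g^{(d)}$. The path $J$ gives a subalgebra $\mathfrak{sl}(W)$ with $\dim W=2m$, and
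$$\mathfrak g^{(1)}=\bigoplus_{k\in K}\Lambda^{r(k)}W .$$
A symplectic form $\omega$ on $W$ gives a contraction $\Lambda^rW\to W$ for each odd $r$. Let $\pi:\mathfrak r\to W$ be the sum of these contractions on $\mathfrak g^{(1)}$, and zero in higher degrees.

**Theorem 1.** Let $D$ be a comb.

(a) $\mathfrak e_D\cong\mathfrak{sp}(W)\ltimes\ker\pi$.

(b) Let $\Gamma$ be a group of automorphisms of $D$ preserving $J$. Let $D/\Gamma$ be the folded diagram and $\mathfrak g_\Gamma\subset\mathfrak g$ its Kac–Moody algebra (see §2). For the form $\omega$ and the vector $\kappa\in W$ given in §3,
$$\mathfrak e_{D/\Gamma}\cong\{X+\xi\in\mathfrak g_\Gamma:\ X\in\mathfrak{sp}(W),\ \xi\in\mathfrak r,\ X\kappa+\pi(\xi)=0\}.$$

With one leaf at vertex $1$, we have $\mathfrak r=W$ and $\ker\pi=0$. This is the theorem of [LP]. Other combs include the following.

| Diagram | Leaves attached at |
|---|---|
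| $E_{2m}$, $m\ge3$ | $3$ |
| $E_{2m+1}$, $m\ge3$, including $E_9=E_8^{(1)}$ | $3,\ 2m-1$ |
| $E_7^{(1)}$, with $m=3$ | $1,\ 3,\ 5$ |
| $D_{2m+2}^{(1)}$ | $1,\ 1,\ 2m-1,\ 2m-1$ |

For example, $\mathfrak e_{E_{10}}\cong\mathfrak{sp}_{10}\ltimes(\Lambda^3_0\oplus\mathfrak g^{(2)}\oplus\mathfrak g^{(3)}\oplus\cdots)$, where $\Lambda_0^3$ is the $110$-dimensional space of primitive trivectors.

Next let $D=A_{n-1}^{(1)}$, $n\ge3$, with parameter $b_i$ on the edge $\{i,i+1\}$ (indices mod $n$). In $\mathrm{Mat}_n(\mathbb F[t^{\pm1}])$ put
$$\Omega=\sum_{i<n}(E_{i,i+1}+b_iE_{i+1,i})+tE_{n1}+b_nt^{-1}E_{1n},\qquad H^*(t)=P\,H(c/t)^{T}P^{-1}.$$
Here $c=\prod_{i=1}^n(-b_i)$, and $P$ is diagonal with $P_{ii}=\prod_{j<i}(-b_j)$.

**Theorem 2.** $\mathfrak e_{A_{n-1}^{(1)}}\cong\{H\Omega:\ H^*=H,\ \operatorname{tr}(H\Omega)=0\}\subset\mathfrak{sl}_n[t^{\pm1}]$.

**Theorem 3.** Let $\mathfrak s$ be split simple of a type $Y$ in the table below, with diagram involution $\gamma$. For the involution $\sigma$ of $\mathfrak s$ and the subalgebra $\mathfrak m\subset\mathfrak s^\sigma$ constructed in §5,
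$$\mathfrak e_{Y^{(1)}}\cong\{X\in\mathfrak s[t^{\pm1}]:\ X(t^{-1})=\sigma X(t),\ X(1)\in\mathfrak m\}.$$
In type $A$ we take all $b_{ij}=1$. The elements of this algebra with coefficients in $\mathfrak s^\gamma$ form the electrical Lie algebra of the type in the last column.

| $Y$ | $\mathfrak s^\sigma$ | $\mathfrak m\cong\mathfrak e_Y$ | Folded type |
|---|---|---|---|
| $A_{2m-1}$, $m\ge2$ | $\mathfrak{sp}_{2m}$ | annihilator of a nonzero vector | $C_m^{(1)}$ |
| $D_{2m+1}$, $m\ge2$ | $\mathfrak{so}_{4m+1}$ | $\mathfrak{sp}(W)\ltimes(W\oplus\Lambda^2W)$ | $B_{2m}^{(1)}$ |
| $E_6$ | $\mathfrak f_4$ | centralizer of a long root vector | $F_4^{(1)}$ |

**Theorem 4.** (a) Let $m\ge2$. For the reflection $s$ of the split quadratic space $\mathbb F^{4m}$, the maximal isotropic subspace $L$, and the symplectic form on $L$ given in §6,
$$\mathfrak e_{D_{2m}^{(2)}}\cong\{X\in\mathfrak{so}_{4m}[t]:\ X(-t)=sX(t)s,\ \ X(1)L\subset L,\ \ X(1)|_L\in\mathfrak{sp}(L)\}.$$

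(b) Let $C$ be the conic $\ell_1+\ell_2+\ell_3=0$, $\ell_1^2+\ell_2^2+\ell_3^2=6$. Let $S_3$ act on $C$ by permuting coordinates, and on $\mathfrak{so}_8$ by diagram automorphisms. For the nilpotent element $N$ given in §6,
$$\mathfrak e_{D_4^{(3)}}\cong\{X:C\to\mathfrak{so}_8\text{ regular and $S_3$-equivariant}:\ [X(-2,1,1),N]=0\}.$$

**These theorems cover every affine diagram.** In type $A_1^{(1)}$ no relation is deformed, so $\mathfrak e_D$ is the positive part of the Kac–Moody algebra. The affine types not yet mentioned all come from Theorem 1(b):

| $D/\Gamma$ | $D$ | $\Gamma$ |
|---|---|---|
| $B_{2m+1}^{(1)}$ | $D_{2m+2}^{(1)}$ | swaps one pair of leaves |
| $D_{2m+1}^{(2)}$ | $D_{2m+2}^{(1)}$ | swaps the leaves within both pairs |
| $A_{2m+1}^{(2)}$, $m\ge2$ | $D_{2m+2}^{(1)}$ | has order two and reverses $J$ |
| $A_{2m}^{(2)}$ | $D_{2m+2}^{(1)}$ | all automorphisms |
| $G_2^{(1)}$ | $D_4^{(1)}$ | permutes three leaves |
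| $E_6^{(2)}$ | $E_7^{(1)}$ | reverses $J$ |

I do not treat vanishing parameters, or indefinite diagrams other than combs and their foldings.

## 2. Tools

By a Kac–Moody algebra $\mathfrak g=\mathfrak n^-\oplus\mathfrak h\oplus\mathfrak n$ we mean the algebra generated by the Chevalley generators $e_i,f_i$, or its quotient by a central subspace. This includes the loop and twisted loop algebras [K, Theorems 7.4 and 8.3]. Put $h_i=[e_i,f_i]$ and $\mathfrak b^-=\mathfrak n^-\oplus\mathfrak h$.

By the Gabber–Kac theorem [K, Theorem 9.11], $\mathfrak n$ is presented by the $e_i$ and the Serre relations. The filtration argument in the next lemma follows [LP] and [BGG, Theorem 1.3].

**Lemma 5.** Grade $\mathfrak g$ by $\deg e_i=-\deg f_i=d_i$, where the $d_i$ are positive integers. Suppose that elements $u_i\in e_i+\mathfrak g_{<d_i}$ satisfy (1), and let $\mathfrak e$ be the subalgebra they generate. Then $\mathfrak e\cong\mathfrak e_D$ and $\mathfrak g=\mathfrak e\oplus\mathfrak b^-$. Consequently, a subalgebra $S$ that contains the $u_i$ and satisfies $S\cap\mathfrak b^-=0$ equals $\mathfrak e$.

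*Proof.* Filter $\mathfrak e_D$ by giving its $i$-th generator weight $d_i$. The symbols of the generators satisfy the Serre relations, so we have maps
$$\mathfrak n\twoheadrightarrow\operatorname{gr}\mathfrak e_D\to\operatorname{gr}\mathfrak g=\mathfrak g .$$
The composite is the inclusion of $\mathfrak n$. Hence the second map is injective with image $\mathfrak n$.

It follows that the image of any nonzero element of $\mathfrak e_D$ has a nonzero top component of positive degree. So $\mathfrak e_D\cong\mathfrak e$ and $\mathfrak e\cap\mathfrak b^-=0$. Every nonzero homogeneous element of $\mathfrak n$ is the top component of an element of $\mathfrak e$. Induction on degree gives $\mathfrak g=\mathfrak e+\mathfrak b^-$. Finally, $S=\mathfrak e\oplus(S\cap\mathfrak b^-)$. ∎

We take all $d_i=1$ unless stated otherwise.

**Folding.** Folding of the electrical relations goes back to [LP]. Let $\Gamma$ act on a simply laced diagram $D$. Assume that no edge lies within an orbit, and that the edges between any two orbits form a disjoint union of stars. The folded diagram $D/\Gamma$ has the orbits as vertices, with $a_{PQ}=\sum_{i\in P}a_{ij}$ for any $j\in Q$. We assume that $D/\Gamma$ is a tree, as it is in all our applications.

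Write $x_P=\sum_{i\in P}x_i$. Let $\mathfrak g_\Gamma\subset\mathfrak g$ be generated by the $e_P$ and $f_P$.

**Lemma 6.** The algebra $\mathfrak g_\Gamma$ is a Kac–Moody algebra of type $D/\Gamma$. In Lemma 5, suppose that the $d_i$ and $b_{ij}$ are $\Gamma$-invariant and that every $u_P$ lies in $\mathfrak g_\Gamma$. Then $\mathfrak e_{D/\Gamma}\cong\mathfrak e\cap\mathfrak g_\Gamma$.

*Proof.* Fix two adjacent orbits. Generators in different stars commute, so consider one star, with centre $u$, leaves $x_1,\dots,x_d$ and parameter $b$. Put $x=\sum x_p$. Then $(\operatorname{ad}u)^2x=-2db\,u$.

For $d\ge2$ we also have $(\operatorname{ad}x)^{d+1}u=0$. Indeed, every monomial of degree $d+1$ in the commuting operators $\operatorname{ad}x_p$ contains a square. That square sends $u$ to a multiple of some $x_p$, which any further factor kills. So the $u_P$ satisfy (1) for $D/\Gamma$, with nonzero parameters.

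The same computation with $b=0$ gives the Serre relations for the $e_P$ and for the $f_P$. The other Chevalley relations are immediate. The resulting map onto $\mathfrak g_\Gamma$ has a graded kernel that vanishes in degrees $\pm1$. An element of $\mathfrak n$ killed by all $\operatorname{ad}f_i$ is zero [K, Lemma 1.5], and likewise for $\mathfrak n^-$. So the kernel lies in degree zero and is central.

Now apply Lemma 5 inside $\mathfrak g_\Gamma$, with $S=\mathfrak e\cap\mathfrak g_\Gamma$. ∎

**Extremal elements.** Let $\mathfrak s$ be split simple and simply laced, with invariant form normalized by $(e_i,f_i)=1$. Call $x\in\mathfrak s$ *extremal* if
$$[x,[x,y]]=-2(x,y)\,x\quad\text{for all }y\in\mathfrak s .$$
Root vectors are extremal, and so are their multiples and their images under automorphisms. See [CSUW], and see [DP] for generating sets of such elements indexed by Dynkin diagrams. Two extremal elements $x,y$ satisfy the relations (1) of a simple edge with $b=(x,y)$.

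In $\mathfrak{sl}(W)$, the form is $\operatorname{tr}(xy)$ and rank one elements are extremal. For a quadratic space $V$, identify $\mathfrak{so}(V)$ with $\Lambda^2V$ by $(p\wedge q)z=(q,z)p-(p,z)q$. Then
$$(p\wedge q,\ p'\wedge q')=(p,q')(q,p')-(p,p')(q,q'),$$
and $p\wedge q$ is extremal whenever $p,q$ span a totally isotropic subspace.

## 3. Combs: proof of Theorem 1

### Linear algebra

Give $W$ the basis $w_0,\dots,w_{2m-1}$, with $e_i=E_{i,i-1}$ and $f_i=E_{i-1,i}$ for $i\in J$.

Let $k\in K$ and $r=r(k)$. Then $e_k$ is a lowest weight vector for $\mathfrak{sl}(W)$, with $[h_i,e_k]=-\delta_{ir}e_k$. By integrability it generates a copy of $\Lambda^rW$, and we identify $e_k=w_0\wedge\dots\wedge w_{r-1}$.

Define $\omega(w_p,w_q)=\operatorname{sgn}(q-p)$. Put $v_0=w_0$ and $v_i=w_i-w_{i-1}$ for $i\in J$. Then
$$\omega(w_p,v_i)=\delta_{p,i-1}+\delta_{p,i}\quad(i\in J),\qquad \omega(v_j,v_i)=\delta_{j,i-1}-\delta_{j,i+1}.$$
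In particular $\omega$ is nondegenerate. For odd $r$, put
$$\rho_r=w_0-w_1+\dots+w_{r-1},\qquad \kappa=v_1+v_3+\dots+v_{2m-1}.$$
The value $\omega(w_q,\rho_r)$ is $0$ for $q<r$ and $-1$ for $q\ge r$. So for $i\in J$ and odd $r,s$,
$$\omega(v_i,\rho_r)=-\delta_{ir},\qquad\omega(\rho_r,\rho_s)=0,\qquad\omega(\kappa,v_i)=0,\qquad\omega(\kappa,\rho_r)=-1.\tag2$$

Normalize the contractions by
$$\pi(x_1\wedge\dots\wedge x_r)=\sum_a(-1)^{a-1}\operatorname{Pf}\big(\omega(x_p,x_q)\big)_{p,q\ne a}\;x_a .$$
The map $\pi$ is $\mathrm{Sp}(W)$-equivariant. A skew matrix of even size with all entries above the diagonal equal to $1$ has Pfaffian $1$. Hence $\pi(e_k)=\rho_{r(k)}$. Since $W$ is irreducible, $\pi$ is onto.

Write $x\otimes y$ for the operator $z\mapsto\omega(z,y)x$, and put $T(x)=x\otimes x\in\mathfrak{sp}(W)$. Then $T(x)$ and $T(y)$ commute when $\omega(x,y)=0$, and in general
$$[T(x),[T(x),T(y)]]=2\,\omega(x,y)^2\,T(x).\tag3$$
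In the basis $(w_p)$,
$$T(v_i)=e_i+h_i-f_i\quad(i\in J),\qquad \rho_r\otimes\rho_s=-\sum_{p<r,\ q\ge s}(-1)^pE_{pq}.\tag4$$
So $R_r:=T(\rho_r)$ lies in $\mathfrak n^-\cap\mathfrak{sl}(W)$. It therefore commutes with every $e_k$, $k\in K$.

### The generators

Put
$$u_i=T(v_i)\quad(i\in J),\qquad u_k=e_k+R_{r(k)}\quad(k\in K).$$
On $J$ these are the vertex generators of [BGG]. We check (1) with all $b_{ij}=-1$.

For two vertices of $J$, use (3). Generators at nonadjacent vertices commute, by (2) and (4). It remains to treat a leaf $k$ and its neighbour $r=r(k)$.

The vector $e_k$ generates a two-dimensional module over $\langle e_r,h_r,f_r\rangle$, and $u_r$ is a nilpotent element of this $\mathfrak{sl}_2$. So $(\operatorname{ad}u_r)^2e_k=0$, and (3) gives $(\operatorname{ad}u_r)^2u_k=2u_r$.

In the other direction,
$$[e_k,u_r]=e_k-[e_r,e_k]=e_k-w_0\wedge\dots\wedge w_{r-2}\wedge w_r .$$
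The Serre relation gives $(\operatorname{ad}e_k)^2u_r=0$. The operator $R_r$ kills $w_0,\dots,w_{r-1}$ and sends $w_r$ to $-\rho_r$, so $[R_r,[e_k,u_r]]=e_k$. Therefore
$$(\operatorname{ad}u_k)^2u_r=(\operatorname{ad}R_r)^2u_r+2[R_r,[e_k,u_r]]=2R_r+2e_k=2u_k .$$

By Lemma 5, these elements generate a subalgebra $\mathfrak e\cong\mathfrak e_D$ with $\mathfrak g=\mathfrak e\oplus\mathfrak b^-$.

### The image

The map $X+\xi\mapsto(X,\pi(\xi))$ is a homomorphism from $\mathfrak{sp}(W)\ltimes\mathfrak r$ onto $\mathfrak{sp}(W)\ltimes W$, which acts on $W$ by affine maps. So for each $x\in W$ the stabilizer
$$S_x=\{X+\xi\in\mathfrak{sp}(W)\ltimes\mathfrak r:\ Xx+\pi(\xi)=0\}$$
is a subalgebra of codimension $2m$.

By (2), $T(v_i)\kappa=0$ for $i\in J$, and $R_{r(k)}\kappa=-\rho_{r(k)}=-\pi(e_k)$. Hence $\mathfrak e\subset S_\kappa$.

We compare codimensions in $\mathfrak{sl}(W)\ltimes\mathfrak r$. There $\mathfrak e$ has the complement $\mathfrak b^-\cap\mathfrak{sl}(W)$, of dimension $2m^2+m-1$. The codimension of $S_\kappa$ is
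$$(4m^2-1)-m(2m+1)+2m=2m^2+m-1 .$$
Therefore
$$\mathfrak e=S_\kappa.\tag5$$

Let $\eta\in\mathfrak g^{(1)}$ satisfy $\pi(\eta)=\kappa$, with $\operatorname{ad}\eta$ locally nilpotent. Then $\exp(\operatorname{ad}\eta)$ induces the map $(X,x)\mapsto(X,x-X\kappa)$ on $\mathfrak{sp}(W)\ltimes W$. Hence
$$\exp(\operatorname{ad}\eta)\,S_0=S_\kappa.\tag6$$
Such an $\eta$ exists. The group $\mathrm{SL}(W)$ acts on $\mathfrak g$ by automorphisms, and we may take $\eta=g\,e_k$ for any $g\in\mathrm{Sp}(W)$ with $g\rho_{r(k)}=\kappa$. Since $S_0=\mathfrak{sp}(W)\ltimes\ker\pi$, part (a) follows.

### Folding

The group $\Gamma$ fixes the middle vertex of $J$, so no edge lies within an orbit. The edges between two orbits form a biregular forest, which is a disjoint union of stars. By (5) and Lemma 6, it suffices to show that each $u_P$ lies in $\mathfrak g_\Gamma$.

If $\Gamma$ fixes $J$ pointwise, this holds because $\mathfrak{sl}(W)\subset\mathfrak g_\Gamma$.

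Otherwise let $\gamma$ be the diagram involution of $\mathfrak{sl}(W)$:
$$\gamma(E_{pq})=-(-1)^{p-q}E_{2m-1-q,\,2m-1-p}.$$
Its fixed algebra is generated by the orbit sums of the Chevalley generators [K, §7.9], so it lies in $\mathfrak g_\Gamma$. Formula (4) gives
$$\gamma\,T(v_i)=T(v_{2m-i}),\qquad\gamma(\rho_r\otimes\rho_s)=\rho_{2m-s}\otimes\rho_{2m-r}.\tag7$$
So the $\mathfrak{sl}(W)$-component of each $u_P$ is $\gamma$-fixed. The remaining component is $0$ or $e_P$. This proves (b). ∎

## 4. Cycles: proof of Theorem 2

In $\mathfrak{sl}_n[t^{\pm1}]$ take $e_i=E_{i,i+1}$ and $f_i=E_{i+1,i}$ for $i<n$, together with $e_n=tE_{n1}$ and $f_n=t^{-1}E_{1n}$. Then $\Omega=\sum_i(e_i+b_if_i)$. The map $*$ is an anti-involution of the matrix algebra, with $E_{ii}^*=E_{ii}$ and $e_i^*=-b_if_i$. Hence $\Omega^*=-\Omega$.

Let $S$ be the space in the theorem. We have
$$[H\Omega,H'\Omega]=(H\Omega H'-H'\Omega H)\,\Omega ,$$
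and the factor in parentheses is $*$-fixed when $H$ and $H'$ are. So $S$ is a subalgebra.

It contains the generators used in [BGG], namely
$$u_i=E_{ii}\Omega=e_i+b_{i-1}f_{i-1}.$$
As matrices, $u_iu_j=0$ unless $i$ and $j$ are adjacent, and in that case $u_iu_ju_i=b_{ij}u_i$. This gives (1).

Grade the matrix algebra by $\deg(t^aE_{pq})=na+q-p$. The elements of $\mathfrak b^-$ have no components of positive degree. Since $*$ reverses degrees, a nonzero $H=H^*$ has a top component $H_d$ with $d\ge0$. The component of $H\Omega$ in degree $d+1$ is $H_d\sum_ie_i$. It is nonzero because $\sum_ie_i$ is invertible. So $S\cap\mathfrak b^-=0$, and Lemma 5 applies. ∎

## 5. Proof of Theorem 3

In each case we start from elements $u_i\in e_i+\mathfrak b^-$ of $\mathfrak s$, taken from §3. They generate a subalgebra $\mathfrak m\cong\mathfrak e_Y$ with $\mathfrak m\cap\mathfrak b^-=0$, and their $\gamma$-orbit sums lie in $\mathfrak s^\gamma$.

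We shall construct an involution $\sigma$ fixing every $u_i$, a lowest root vector $f$, and an element $y\in\mathfrak m$ such that
$$u_0=y+(t-1)f+(t^{-1}-1)\sigma f\tag8$$
is $\gamma$-fixed and, together with the $u_i$, satisfies (1) for $Y^{(1)}$ with $\gamma$-invariant parameters.

**This suffices.** In $\mathfrak s[t^{\pm1}]$ take $e_0=tf$. Let $d_i=1$ for $i\neq0$, and let $d_0$ exceed the height of the highest root of $\mathfrak s$. Then $u_0-e_0$ has degree less than $d_0$.

The algebra $S$ in the theorem contains all the generators. An element of $S$ in the negative Borel subalgebra of the loop algebra has no positive powers of $t$. By the symmetry condition it is constant, so it lies in $\mathfrak m\cap\mathfrak b^-=0$. Lemma 5 now gives the first assertion.

For $\Gamma=\langle\gamma\rangle$, the algebra $\mathfrak g_\Gamma$ is generated by the simple algebra $\mathfrak s^\gamma$ together with $e_0$ and $f_0$. So it equals $\mathfrak s^\gamma[t^{\pm1}]$, and Lemma 6 gives the second assertion.

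### Type $A_{2m-1}$

Take $\mathfrak s=\mathfrak{sl}(W)$ and $u_i=T(v_i)$ for $i\in J$. Then $\mathfrak m=\{X\in\mathfrak{sp}(W):X\kappa=0\}$. Indeed, one inclusion follows from (2), and both sides have dimension $m(2m-1)$.

Let $\sigma(x\otimes x')=x'\otimes x$. This is the involution with fixed algebra $\mathfrak{sp}(W)$. Put
$$p(t)=t\rho_1-\rho_{2m-1},\qquad u_0=p(t)\otimes p(t^{-1}).$$
This has the form (8), with $f=-\rho_1\otimes\rho_{2m-1}=E_{0,2m-1}$ and $y=T(p(1))$. By (2), $y\in\mathfrak m$. By (7), $u_0$ is $\gamma$-fixed.

Again by (2), $u_0$ is traceless of rank one, it commutes with $u_i$ for $1<i<2m-1$, and $(u_0,u_1)=(u_0,u_{2m-1})=-1$. So (1) holds with all $b_{ij}=-1$. Replacing $u_i$ by $(-1)^iu_i$ changes all parameters to $1$.

### A reduction for types $D$ and $E$

Here $Y$ is a comb and $\mathfrak m=S_\kappa$. The affine vertex has a single neighbour $j$.

Each $u_i$ lies in $e_i+\mathbb Fh_i+\mathfrak n^-$. So $f$ commutes with $u_i$ for $i\ne j$, and $(f,u_j)=0$. The same holds for $\sigma f$, because $\sigma$ fixes the $u_i$.

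All the $u_i$ are extremal. For $i\in J$ they have rank one in $\mathfrak{sl}(W)$. For $k\in K$, the elements $u_{r(k)}$ and $-u_k$ are the nilpotent members of an $\mathfrak{sl}_2$-triple, so $u_k$ is conjugate to $u_{r(k)}$.

The relations (1) therefore follow from two conditions:

1. $y$ commutes with $u_i$ for $i\ne j$, and $(y,u_j)\ne0$.
2. $u_0$ is extremal for infinitely many values of $t$.

### Type $D_{2m+1}$

Attach both leaves $k,k'$ at vertex $1$. Put $l=2m-1$, so that $j=l-1$. Realize $\mathfrak s=\Lambda^2V$ with
$$V=W\oplus\langle\varepsilon,\varepsilon'\rangle\oplus W^*.$$
Here $W$ and $W^*$ are isotropic and dually paired, and $\varepsilon,\varepsilon'$ is a hyperbolic pair orthogonal to both. Take $e_k=w_0\wedge\varepsilon$ and $e_{k'}=w_0\wedge\varepsilon'$. Then $\gamma$ is induced by swapping $\varepsilon$ and $\varepsilon'$.

Writing $x^\flat=\omega(\cdot,x)\in W^*$, the generators are
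$$u_i=v_i\wedge v_i^\flat,\qquad u_k=w_0\wedge(\varepsilon+w_0^\flat),\qquad u_{k'}=w_0\wedge(\varepsilon'+w_0^\flat).$$
The vector $\nu=\kappa+\varepsilon+\varepsilon'$ has $(\nu,\nu)=2$. By (2) it is orthogonal to both factors of each generator. Let $\sigma$ be induced by the reflection in $\nu$. It fixes the generators, and $\mathfrak s^\sigma=\mathfrak{so}(\nu^\perp)$.

Let $\varphi=w_l^*$ be the last dual basis vector. Its reflection is $\varphi'=\varphi-\nu$. Take
$$f=\varphi\wedge v_l^\flat=w_l^*\wedge w_{l-1}^*,\qquad y=-u_l .$$
Condition 1 holds because $j$ is the only neighbour of $l$. Moreover $u_0=p\wedge v_l^\flat$, where
$$p=-v_l+(t-1)\varphi+(t^{-1}-1)\varphi'.$$
The vectors $v_l,\varphi,\varphi'$ are isotropic and orthogonal to $v_l^\flat$. Their pairings are $(v_l,\varphi)=(v_l,\varphi')=1$ and $(\varphi,\varphi')=-1$. Hence
$$\tfrac12(p,p)=-(t-1)-(t^{-1}-1)-(t-1)(t^{-1}-1)=0 .$$
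This gives condition 2. Swapping $\varepsilon$ and $\varepsilon'$ fixes $p$ and $v_l^\flat$, so $u_0$ is $\gamma$-fixed.

### Type $E_6$

Here $m=3$, there is one leaf $k$ at vertex $3$, and $j=k$. We use the following standard facts.

- The spaces $\mathfrak s^{(-2)},\dots,\mathfrak s^{(2)}$ have dimensions $1,20,36,20,1$, and $\mathfrak s^{(-2)}=\mathbb Ff$.
- The bracket $\mathfrak s^{(1)}\times\mathfrak s^{(1)}\to\mathfrak s^{(2)}$ is nondegenerate.
- The graded pieces of $\mathfrak s^\gamma=\mathfrak f_4$ have dimensions $1,14,22,14,1$, and $\mathfrak{sl}(W)^\gamma$ is a symplectic algebra.
- $\Lambda^3W$ is the sum of two irreducible $\mathfrak{sp}(W)$-modules, of dimensions $14$ and $6$.

*The involution.* All symplectic forms on $W$ are $\mathrm{GL}(W)$-equivalent. Conjugation by any element of $\mathrm{GL}(W)$ extends to a graded automorphism of $\mathfrak s$, since this holds for elementary and for diagonal matrices. So $\gamma$ has a grading-preserving conjugate $\sigma_0$ with $\mathfrak{sl}(W)^{\sigma_0}=\mathfrak{sp}(W)$.

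By the facts above, $\sigma_0$ is the identity on $\mathfrak s^{(\pm2)}$, and its fixed space in $\mathfrak s^{(1)}$ is $\ker\pi\cap\mathfrak s^{(1)}$. The map $\pi$ sends the $(-1)$-eigenspace $M\subset\mathfrak s^{(1)}$ isomorphically onto $W$. In particular $S_0$ is the centralizer of $\mathfrak s^{(2)}$ in $\mathfrak s^{\sigma_0}$.

Let $\eta\in M$ satisfy $\pi(\eta)=\kappa$, and put
$$\sigma=e^{\operatorname{ad}\eta}\,\sigma_0\,e^{-\operatorname{ad}\eta}=e^{2\operatorname{ad}\eta}\sigma_0 .$$
By (6), $\sigma$ fixes $\mathfrak m=S_\kappa$ pointwise.

*A conic of extremal elements.* The elements $y(s)=e^{s\operatorname{ad}\eta}f=\sum_ps^py_p$ are extremal, and $\sigma f=y(2)$.

Complete $\kappa$ to a hyperbolic pair $\kappa,\kappa'$. Let $H\in\mathfrak{sp}(W)$ act by $1$ on $\kappa$, by $-1$ on $\kappa'$, and by $0$ on their orthogonal complement. Then $H$ is conjugate to a coroot of $\mathfrak s$. So $\operatorname{ad}H$ has eigenvalues in $\{-2,\dots,2\}$, and its $2$-eigenspace is $\mathbb F\,T(\kappa)$.

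Since $[H,\eta]=\eta$ and $[H,f]=0$, the element $y_p$ has eigenvalue $p$. Thus
$$y(s)=f+sy_1+s^2y_2,\qquad y_2\in\mathbb F\,T(\kappa)\subset\mathfrak m .$$
Take $y=4y_2$. Then (8) becomes
$$u_0=\frac{(t-1)^2}{t}f+2(t^{-1}-1)y_1+\frac4t\,y_2=\frac{(t-1)^2}{t}\;y\!\left(\frac2{1-t}\right).$$
This proves condition 2.

*Condition 1.* By (2), $y$ commutes with $u_i$ for $i\in J$.

The bracket on $\mathfrak s^{(1)}$ is nondegenerate and $\sigma_0$-invariant. So the two eigenspaces of $\sigma_0$ commute, and on $M\cong W$ the bracket is a nonzero multiple of $\omega$. Since $\omega(\kappa,\pi(e_k))=-1$, we get $[\eta,e_k]\ne0$. Hence
$$(y_1,u_k)=([\eta,f],e_k)=-(f,[\eta,e_k])\ne0 .$$
On the other hand,
$$0=(\sigma f,u_k)=2(y_1,u_k)+4(y_2,u_k).$$
So $(y,u_k)\ne0$.

*Invariance under $\gamma$.* Suppose a nonzero vector of $\mathfrak s^{(1)}$ commutes with all $u_i$, $i\in J$. Its component of greatest height commutes with all $e_i$, $i\in J$, so it is a highest weight vector of $\Lambda^3W$. These vectors therefore span at most a line, and $\eta$ is one of them.

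By (7), $\gamma$ preserves this line. It also fixes $e_k$ and the nonzero element $[\eta,e_k]\in\mathfrak s^{(2)}$. So $\gamma\eta=\eta$. As $\gamma f=f$, it follows that $\gamma$ fixes $y(s)$, and hence $u_0$. ∎

## 6. Proof of Theorem 4

### Type $D_{2m}^{(2)}$

Put $l=2m-1$. Let $V$ have basis $\varepsilon_1,\dots,\varepsilon_l,\eta_1,\dots,\eta_l,c,a$, whose nonzero pairings are
$$(\varepsilon_i,\eta_i)=1,\qquad(c,c)=1,\qquad(a,a)=-1 .$$
Set $\eta_{l+1}=c$ and $\eta_0=\eta_{-1}=0$. Let $s$ be the reflection in $a$.

The twisted loop algebra $\{X\in\mathfrak{so}(V)[t^{\pm1}]:X(-t)=sX(t)s\}$ has type $D_{2m}^{(2)}$. Its simple root vectors are $e_0=t\,a\wedge\eta_1$ and $e_i=\varepsilon_i\wedge\eta_{i+1}$ for $1\le i\le l$.

For $0\le i\le l$ put $u_i=z_i\wedge\varphi_i$, where
$$z_0=ta-c-\varepsilon_2-\varepsilon_4-\dots-\varepsilon_{l-1},\qquad z_i=\varepsilon_i\ \ (i\ge1),\qquad\varphi_i=\eta_{i+1}-\eta_{i-1}.$$
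Then $u_i\in e_i+\mathfrak b^-$. We have
$$(\varphi_i,z_j)=\delta_{j,i+1}-\delta_{j,i-1},\qquad(z_0,z_0)=1-t^2,\qquad(\varphi_l,\varphi_l)=1,$$
and all other pairings among these vectors vanish.

*Relations.* Nonadjacent $u_i$ commute, because their planes are orthogonal. For $0<i<l$, the element $u_i$ is extremal and $(u_i,u_{i\pm1})=-1$.

Each of $u_0,u_l$ has the form $p\wedge q$ with $p$ isotropic and $q\perp p$. Such an element has degree $1$ in a grading of $\mathfrak{so}(V)$ with degrees $-1,0,1$. So the cube of its adjoint action is zero. This gives (1).

*The image.* At $t=1$ the $z_i$ form a basis of the maximal isotropic subspace
$$L=L_0\oplus\mathbb F(a-c),\qquad L_0=\langle\varepsilon_1,\dots,\varepsilon_l\rangle .$$
Give $L$ the symplectic form $\omega(z_j,z_i)=(\varphi_i,z_j)$. Then $u_i(1)$ acts on $L$ as $T(z_i)$. So the algebra $S$ in the theorem contains every $u_i$.

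Let $X\in S\cap\mathfrak b^-$. Then $X$ is constant and lies in the negative Borel subalgebra of $\mathfrak{so}(a^\perp)$. It preserves $L\cap a^\perp=L_0$. Hence it is a lower triangular element of the Levi subalgebra $\mathfrak{gl}(L_0)$, and it kills $a-c$.

Since $X|_L\in\mathfrak{sp}(L)$, we can write
$$X|_L=\sum_{i,j=0}^lx_{ij}\,(\varphi_j,\cdot)\,z_i\qquad\text{with }x_{ij}=x_{ji}.$$
The inclusion $XL\subset L_0$ gives $x_{0j}=0$. The equation $X(a-c)=0$ gives $x_{il}=0$.

Put $x_{i,l+1}=0$. For $1\le i\le j<l$, the coefficient of $\varepsilon_i$ in $X\varepsilon_{j+1}$ is $x_{ij}-x_{i,j+2}$, and it vanishes by triangularity. Descending induction on $j$ shows that all $x_{ij}$ vanish. So $X=0$, and Lemma 5 proves (a).

### Type $D_4^{(3)}$

Label the diagram of $\mathfrak{so}_8$ with centre $c$ and leaves $1,2,3$. Let $e,f,h$ be the sums of the $e_k,f_k,h_k$ over the leaves. For distinct leaves $k,l$ put
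$$E_k=[e_k,e_c],\qquad E_{kl}=[e_k,E_l],\qquad E_{123}=[e_1,E_{23}],\qquad Z=[e_c,E_{123}].$$
Define $F_k$ and $F_{kl}$ in the same way from the $f$'s. Write $\hat k$ for the pair of leaves other than $k$. Set
$$N=Z+3E_{23},\qquad A=e_c,\qquad B=e-3f_c,\qquad U=-f+\sum_k(2+\ell_k)F_{\hat k}.$$
The elements $A,B,U$ are equivariant maps $C\to\mathfrak{so}_8$. In the computations below we omit brackets whose weight is neither zero nor a root.

*Relations.* The three elements $e_k-f_c$ commute with one another, are extremal, and pair to $-1$ with $e_c$. Their sum is $B$. So the computation in Lemma 6 gives $(\operatorname{ad}A)^2B=6A$ and $(\operatorname{ad}B)^4A=0$. Also $[A,U]=0$.

We have
$$[e,F_{kl}]=F_k+F_l,\qquad[e,F_k]=f_c,\qquad[h,f_c]=3f_c,\qquad[h,F_{kl}]=-F_{kl}.$$
Using $\sum\ell_k=0$, these give
$$H:=[B,U]=-h+\sum_k(1-\ell_k)F_k,\qquad[B,H]=2B,$$
$$[H,U]=2U+\sum_k(1-\ell_k)(2+\ell_k)\,[F_k,F_{\hat k}].$$
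The bracket $[F_k,F_{\hat k}]$ does not depend on $k$, as one sees by applying $\operatorname{ad}f_3$ to $[F_1,F_2]=0$. On $C$ we have $\sum_k(1-\ell_k)(2+\ell_k)=6-\sum_k\ell_k^2=0$. So $[H,U]=2U$. Thus $U,B,A$ satisfy (1) for $D_4^{(3)}$.

*The condition at $(-2,1,1)$.* Clearly $[A,N]=0$. Since $[f_c,Z]=E_{123}$, we get $[B,N]=3E_{123}-3E_{123}=0$.

At the point $(-2,1,1)$ we have $U=-f+3F_{13}+3F_{12}$. The leaf generators $f_k$ commute with $Z$, so
$$[F_{13},Z]=[f_1,[f_3,[f_c,Z]]]=E_2,\qquad[F_{12},Z]=E_3 .$$
Also $[f,E_{23}]=E_2+E_3$. Hence $[U,N]=0$ at this point. So the algebra $S$ in the theorem contains $A$, $B$ and $U$.

*The image.* We have obtained a homomorphism $\mathfrak e_{D_4^{(3)}}\to S$. To prove it bijective we may extend scalars, so assume that $\mathbb F$ contains a primitive cube root of unity $\zeta$.

The substitution $\ell_k=\zeta^kt+\zeta^{-k}t^{-1}$ identifies the coordinate ring of $C$ with $\mathbb F[t^{\pm1}]$. The maps that are equivariant under the $3$-cycles form the twisted loop algebra of type $D_4^{(3)}$. Its simple root vectors are $e_c$, $e$ and $t\sum_k\zeta^kF_{\hat k}$. These agree with $A$, $B$ and $U$ modulo $\mathfrak b^-$.

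Let $X\in S\cap\mathfrak b^-$. The transposition $(12)$ acts on $C$ by $t\mapsto t^{-1}$, so $X$ is constant. It therefore lies in the negative Borel subalgebra of $\mathfrak g_2=\mathfrak{so}_8^{S_3}$.

The element $X$ commutes with $N$ and with its $S_3$-conjugates, hence with $E_{23}-E_{13}$. So the component of $X$ of greatest height commutes with both $Z$ and $E_{23}-E_{13}$. These are highest weight vectors for the two fundamental weights of $\mathfrak g_2$. Their common annihilator is the positive nilpotent subalgebra of $\mathfrak g_2$. Hence $X=0$, and Lemma 5 proves (b). ∎
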